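\documentclass[aps,prx,onecolumn,notitlepage,amsmath,amssymb]{revtex4}
\usepackage{amsthm,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Sk}{\mathcal S_k}
\newcommand{\Af}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem*{prot*}{Protocol}

\begin{document}

\title{Optimal certification of the stellar rank with double homodyne detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many double homodyne samples are needed to certify that a single-mode state has stellar rank at least $k$. For the best state and the best test, the answer with a balanced detector is $\Theta(k^2/\log k)$. If the detector can be unbalanced adaptively up to an intensity ratio $s\le k/2$, it is $\Theta(K^2/\log K)$ with $K=k/s$. The lower bound holds for all states, without any energy constraint. Grid states attain it, and the logarithmic gain comes from the zeros of their Husimi function: at any fixed detection efficiency below one, the balanced cost is $\Theta(k^2)$. We also give an explicit test that certifies the exact stellar rank and the Wigner negativity of the Fock state $\ket n$ with $O(n^2)$ samples.
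\end{abstract}

\maketitle

\section{Introduction}

\noindent Gaussian states of light are easy to prepare, but many continuous-variable quantum protocols also need non-Gaussian states. The stellar rank~\cite{stellar} orders such states by the number of photon additions required to make them. It is closely related to the hierarchy of genuine $n$-photon non-Gaussianity~\cite{lachman}. As sources improve, it becomes important to know how much data a claim of high rank requires.

Chabaud, Roeland, Walschaers, Grosshans, Parigi, Markham and Treps~\cite{source} showed how to certify the stellar rank with double homodyne detection. They estimate the fidelity with a target state, using the estimators of~\cite{trust,bs}, and compare it with the largest fidelity that states of lower rank can reach. The method needs no energy cutoff, but its cost rises steeply with the rank. For the target $\ket n$, their analytical sample bound contains the power $2n+2$ of a parameter larger than one. At precision $0.3$ and $95\%$ confidence it gives $9.1\times10^2$, $1.2\times10^5$ and $1.6\times10^7$ samples for $n=0,1,2$.

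Later work has widened the choice of witnesses and detectors. Fiur\'a\v sek~\cite{fiurasek} gave a general construction of stellar rank witnesses. Marek~\cite{marek} related the stabilisers of grid states~\cite{gkp} to the stellar rank. Provazn\'ik \emph{et al.}~\cite{provaznik} computed thresholds, up to rank ten, for this witness and for others such as the squared deviation of the photon number. The verification framework was extended in~\cite{upreti}, and the rank has been certified with parametric amplifiers~\cite{opa} and displaced parity measurements~\cite{hahn}. The rank thresholds in these works are found numerically, one rank at a time. To our knowledge, neither a guarantee polynomial in the rank nor a lower bound valid for all states was known for double homodyne detection.

Here we find the optimal cost up to a constant factor (Theorem~\ref{th:main}). For the lower bound, we show that every state has nearly the same Husimi function as some state of rank less than $k$. For the upper bound, we count how often the outcomes fall near the zeros of the Husimi function of a grid state. We then treat inefficient detectors. Finally, we return to the Fock states of~\cite{source} and give a test with explicit constants whose cost is quadratic in the photon number.

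\section{Certificates from phase space samples}

\subsection{Double homodyne detection}

\noindent We write $\hat D(\beta)=e^{\beta\hat a^\dag-\beta^*\hat a}$ and $\hat S(\zeta)=e^{(\zeta\hat a^2-\zeta^*\hat a^{\dag2})/2}$. Balanced double homodyne detection of $\rho$ returns a point $\alpha\in\mathbb C$ drawn from the Husimi function $Q_\rho(\alpha)=\braket{\alpha|\rho|\alpha}/\pi$. Its Fourier transform is~\cite{cahill}
\begin{equation}\label{eq:FT}
\int Q_\rho(\alpha)\,e^{\beta\alpha^*-\beta^*\alpha}\,d^2\alpha=e^{-|\beta|^2/2}\Tr[\rho\hat D(\beta)].
\end{equation}
An unbalanced detector samples the Husimi function of $\hat S(\zeta)^\dag\rho\hat S(\zeta)$ instead~\cite{source}. We call $\zeta$ the \emph{setting} and $e^{2|\zeta|}$ the \emph{unbalancing}. The latter is the intensity ratio of the input beam splitter.

\subsection{The cost of a certificate}

\noindent The pure states of stellar rank less than $k$ are the states $\hat G\ket C$, where $\hat G$ is a Gaussian unitary and $\ket C$ lies in the span of $\ket0,\dots,\ket{k-1}$~\cite{stellar}. Let $\Sk$ be their closed convex hull in trace norm. A state outside $\Sk$ has stellar rank at least $k$.

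\begin{defi}
An $(N,s)$-protocol measures $N$ copies of a state one at a time, with settings of unbalancing at most $s$, and then accepts or rejects. The settings and the decision may depend on earlier outcomes and on random choices. The protocol \emph{certifies rank $k$ for $\rho$ with error $\delta$} if it accepts $\rho$ with probability at least $1-\delta$, and accepts each $\sigma\in\Sk$ with probability at most $\delta$. We denote by $N^\star(k,s,\delta)$ the least $N$ for which this is possible for some state $\rho$.
\end{defi}

\noindent The acceptance probability is continuous in the state, so taking the closure in $\Sk$ does not change this notion. The protocols of~\cite{source} are of this type. Logarithms are natural, and $c,C,C_0$ denote positive absolute constants.

\section{The cost of ranking non-Gaussian states}

\begin{theo}\label{th:main}
Let $k\in\mathbb N^*$, $s\ge1$, $0<\delta\le1/8$ and $K=k/s$. If $K\ge2$, then
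\begin{equation}
c\,\frac{K^2}{\log K}\log\frac1\delta\;\le\;N^\star(k,s,\delta)\;\le\;C\,\frac{K^2}{\log K}\log\frac1\delta.
\end{equation}
If $K<2$, then $N^\star(k,s,\delta)\le C\log(1/\delta)$. The upper bounds are attained without adaptivity, with at most two settings, by pure states of stellar rank $O(k)$.
\end{theo}

\noindent The two bounds follow from Theorems~\ref{th:lower} and~\ref{th:grid} below.

\subsection{A limit for all states}

\noindent We compare probability densities through their affinity $\Af(P,P')=\int\sqrt{PP'}$, and we set $\Phi(x)=x\log(e+1/x)$. Define a filter and a channel by
\begin{equation}\label{eq:channel}
\hat F\propto\sum_{m=0}^{k-1}(k-m)^2\ket m\!\bra m,\qquad
\Lambda_k(\rho)=\int\frac{d^2\beta}\pi\,\hat F_\beta\,\rho\,\hat F_\beta,
\end{equation}
where $\Tr\hat F^2=1$ and $\hat F_\beta=\hat D(\beta)\hat F\hat D(\beta)^\dag$.

\begin{theo}\label{th:lower}
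For every state $\rho$, the state $\sigma=\Lambda_k(\rho)$ belongs to $\Sk$. For every setting of unbalancing at most $s$, the outcome densities of $\rho$ and $\sigma$ satisfy, with $K=k/s$,
\begin{equation}\label{eq:aff}
\Af(P_\rho,P_\sigma)\ge\max\left\{e^{-5/(2K)},\;1-C_0\,\Phi(25/K^2)\right\}.
\end{equation}
\end{theo}

\noindent The proof is in Appendix~\ref{app:lower}. It rests on the fact that $\Lambda_k$ is also a random displacement, of variance $O(1/k)$.

The lower bound of Theorem~\ref{th:main} now follows by the usual two-point argument~\cite{tsybakov}. Let $\Af_0$ be the right-hand side of Eq.~\eqref{eq:aff}. Integrating out the outcomes from the last to the first shows that the complete records for $\rho$ and $\sigma$ have affinity at least $\Af_0^N$, even with adaptive settings. By the Cauchy--Schwarz inequality on the events of acceptance and rejection, a certificate with error $\delta$ forces this affinity to be at most $2\sqrt\delta$. Hence, for $\delta\le1/8$,
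\begin{equation}\label{eq:twopoint}
N\log\frac1{\Af_0}\ge\frac12\log\frac1{4\delta}\ge\frac16\log\frac1\delta.
\end{equation}
Finally, $\log(1/\Af_0)\le CK^{-2}\log K$ for all $K\ge2$. This follows from the second term of Eq.~\eqref{eq:aff} when $K$ exceeds a large constant, and from the first term otherwise.

\subsection{Grid states}

\noindent We use the grid state with one point per phase space cell~\cite{gkp,sensor}, displaced so that its two stabilisers have eigenvalue $-1$. The quality of an approximation $\rho$ is measured, as in~\cite{marek}, by
\begin{equation}
w(\rho)=2+\Re\Tr[\rho\hat D(\sqrt\pi)]+\Re\Tr[\rho\hat D(i\sqrt\pi)].
\end{equation}
Write $\hat a=\sqrt\pi(\hat z_1+i\hat z_2)$, and likewise $\alpha=\sqrt\pi(z_1+iz_2)$ for an outcome. For $\lambda\in\mathbb Z^2$, put $\varepsilon(\lambda)=1$ if $\lambda\in2\mathbb Z^2$ and $\varepsilon(\lambda)=-1$ otherwise. On the torus $\mathbb R^2/\mathbb Z^2$, define
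\begin{equation}
h(z)=2-\cos2\pi z_1-\cos2\pi z_2,\qquad
\theta(z)=\sum_{\lambda\in\mathbb Z^2}\varepsilon(\lambda)\,e^{-\pi|\lambda|^2/2}\cos(2\pi\lambda\cdot z).
\end{equation}
Up to normalisation, $\theta$ is the Husimi function of the ideal grid state. It vanishes at the lattice points.

Let $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, whose eigenvalues are $\varphi^{\pm2}$ with $\varphi$ the golden ratio. The powers of $M$ are symmetric and positive with determinant one, so they are squeezings. They also map the lattice onto itself. This lets us use the same witness in differently squeezed settings.

\begin{prot*}
Let $j\ge0$ be the largest integer such that $t=\varphi^{4j}\le\min(s,k)$. Set
\begin{equation}
\nu=\frac t{10k},\qquad u(z)=\frac1{\nu+h(z)},\qquad m_0=\int u\,\theta,\qquad g_1=\int u(z)\cos2\pi z_1\,dz,
\end{equation}
where the integrals are over the torus.
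\begin{enumerate}
\item For each copy, draw $A\in\{M^j,M^{-j}\}$ uniformly. Measure with the setting for which $\hat S\hat z\hat S^\dag=A\hat z$, whose unbalancing is $t$.
\item Accept if the mean of $u(z)$ over the $N$ outcomes is at most $m_0+g_1\nu/4$.
\end{enumerate}
\end{prot*}

\begin{theo}\label{th:grid}
This protocol certifies rank $k$ with error $\delta$ for every state with $w(\rho)\le1/(200k)$, provided that
\begin{equation}
N\ge\frac{10^5}{\nu^2\log(1/\nu)}\log\frac1\delta.
\end{equation}
There are pure states of stellar rank $O(k)$ with $w\le1/(200k)$.
\end{theo}

\noindent The proof is in Appendix~\ref{app:grid}; we have not optimised the constants. Since $\varphi^4<7$, we have $10\max(K,1)\le1/\nu\le70\max(K,1)$. This gives the upper bounds of Theorem~\ref{th:main}.

Informally, the logarithm arises as follows for $s=1$. At distance $r$ from a lattice point, the ideal outcome density is of order $r^2$. For states in $\Sk$, the density averaged over the lattice is at least of order $r^2+1/k$. Each dyadic annulus between $r=k^{-1/2}$ and $r=1$ then contributes order $k^{-2}$ to $1-\Af$, and there are order $\log k$ such annuli. That zeros of an outcome density enhance the sensitivity to blurring is known in imaging and metrology~\cite{paur,gorecki}. Theorem~\ref{th:lower} shows that no Husimi function gains more than this logarithm.

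\subsection{Inefficient detectors}

\noindent The analysis of imperfect detection was left open in~\cite{source}. A balanced detector of known efficiency $\eta$ returns, after rescaling, the ideal outcome plus an independent circular Gaussian variable $\xi$ with $\E|\xi|^2=(1-\eta)/\eta$. This noise fills in the zeros.

\begin{theo}\label{th:eff}
Fix $0<\eta<1$. For $k\in\mathbb N^*$ and $0<\delta\le1/8$, the least number of samples that certifies rank $k$ with error $\delta$ for some state, using a balanced detector of efficiency $\eta$, is $\Theta(k^2\log(1/\delta))$. The constants depend only on $\eta$.
\end{theo}

\noindent The proof is in Appendix~\ref{app:eff}.

\subsection{Fock states}

\noindent Theorem~\ref{th:grid} certifies a constant fraction of the rank of a state. For Fock states we can certify the rank exactly, at a cost within a logarithm of the optimum. Let $n\ge1$ and
\begin{equation}
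\Delta_n=1-\sup_{\sigma\in\mathcal S_n}\braket{n|\sigma|n}.
\end{equation}
We use this threshold of~\cite{source} without estimating the fidelity itself. Low-order moments have been used in a similar spirit to bound fidelities~\cite{aolita} and ranks~\cite{provaznik}. Our statistic is instead multiplicative, which gives exact exponential moments.

Given $0<\Delta\le1$, set
\begin{equation}
b=\frac1{n+1/2},\qquad \tau=\frac{n\Delta}{2(n+1)},\qquad
\bar E=\frac{\Gamma(n+1+\tau)}{n!\,(1+\tau b)^{n+1+\tau}}\left(1-\frac{\tau\Delta}{2(n+1)^2}\right).
\end{equation}
The test takes $N$ outcomes of an ideal balanced detector and accepts if
\begin{equation}\label{eq:focktest}
\prod_{i=1}^N\left(|\alpha_i|^2e^{-b|\alpha_i|^2}\right)^\tau\ge\frac{\bar E^N}\delta.
\end{equation}

\begin{theo}\label{th:fock}
The test~\eqref{eq:focktest} accepts every state with $\braket{n|\sigma|n}\le1-\Delta$ with probability at most $\delta$. It accepts $\ket n$ with probability at least $1-\delta$ if
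\begin{equation}\label{eq:fockN}
N\ge\frac{16(n+1)^3}{n\Delta^2}\log\frac1\delta.
\end{equation}
If each photon of $\ket n$ is lost with probability $p\le\Delta/(30n)$, twice as many samples suffice. Moreover, $\Delta_n\ge1/260$ for all $n$, so $O(n^2\log(1/\delta))$ samples certify rank $n$ for $\ket n$.
\end{theo}

\noindent The proof is in Appendix~\ref{app:fock}. The bound $1/260$ serves only to establish the scaling. In Table~\ref{tab} we evaluate Eq.~\eqref{eq:fockN} with the numerical thresholds of~\cite{source}.

The two tasks compared in the table differ. The protocol of~\cite{source} returns a fidelity estimate for every state, whereas our test only returns a certificate and is designed to accept states with nearly $n$ photons. Reference~\cite{source} also has a cheaper variant based on the central limit theorem, which gives up the analytical guarantee.

\begin{table}[h]
\begin{tabular}{l|ccccc}
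$n$&1&2&3&4&5\\\hline
$\Delta$ (from~\cite{source}, rounded down)&0.52&0.44&0.40&0.38&0.37\\
Eq.~\eqref{eq:fockN}, rounded up&$\;1.5\times10^3\;$&$\;3.4\times10^3\;$&$\;6.4\times10^3\;$&$\;1.1\times10^4\;$&$\;1.6\times10^4\;$\\
Ref.~\cite{source}, precision $0.3$&$1.2\times10^5$&$1.6\times10^7$&--&--&--
\end{tabular}
\caption{Sample numbers for the target $\ket n$ at $\delta=0.05$.}\label{tab}
\end{table}

\section{Wigner negativity}

\noindent The same test applies to the second property studied in~\cite{source}. It only needs a bound on $\braket{n|\sigma|n}$ for states with a nonnegative Wigner function. Such thresholds were computed by semidefinite programming in~\cite{negativity}; here we need a bound that is uniform in $n$.

\begin{coro}\label{co:wigner}
Take $\Delta=1/2$ for odd $n$ and $\Delta=1/10$ for even $n\ge2$. Then the test~\eqref{eq:focktest} accepts every state with a nonnegative Wigner function with probability at most $\delta$. Hence $O(n^2\log(1/\delta))$ samples certify the Wigner negativity of $\ket n$.
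\end{coro}

\noindent The proof is in Appendix~\ref{app:wigner}.

\section{Discussion}

\noindent The cost of certifying a stellar rank by double homodyne detection is polynomial in the rank, and Theorem~\ref{th:main} gives its exact order. The lower bound leaves no room for a better target state, estimator or adaptive rule to improve this order. The remaining resource is the unbalancing: the cost falls to a constant once $s$ is of order $k$. This agrees with the behaviour of single homodyne detection, the limit $s\to\infty$, for which photon-number probabilities have bounded estimators~\cite{pattern}. Our lower bound does not constrain that limit, nor photon counting or parity measurements.

Three questions remain. The constants in Theorem~\ref{th:main} are far apart, so the grid protocol is an asymptotic result, and at present ranks the Fock test is the practical one. We do not know whether some state of rank exactly $k$ can be certified as such with $O(k^2/\log k)$ balanced samples. Finally, we have treated a single mode, and the multimode cost is open.

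\appendix

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

\noindent We use two standard identities~\cite{cahill}, valid for finite-rank $\hat X,\hat Y$, where $\chi_X(\gamma)=\Tr[\hat X\hat D(\gamma)]$:
\begin{equation}\label{eq:weyl}
\int\frac{d^2\beta}\pi\hat D(\beta)\hat X\hat D(\beta)^\dag=\Tr(\hat X)\,\hat 1,\qquad
\int\frac{d^2\gamma}\pi\chi_X(\gamma)^*\chi_Y(\gamma)=\Tr(\hat X^\dag\hat Y).
\end{equation}
We also use that $\Af$ is jointly concave. Equivalently, $H^2(P,P')=\int(\sqrt P-\sqrt{P'})^2=2-2\Af(P,P')$ is jointly convex.

\subsection{The channel}

\noindent The link between covariant channels and random displacements belongs to quantum harmonic analysis~\cite{werner}. We derive the case we need.

\begin{lem}\label{lem:channel}
The map $\Lambda_k$ sends every state into $\Sk$. Moreover, $\Lambda_k(\rho)=\E[\hat D(\gamma)\rho\hat D(\gamma)^\dag]$, where $\gamma$ is a rotation-invariant random variable with $\E|\gamma|^4\le25/k^2$, and hence $\E|\gamma|^2\le5/k$.
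\end{lem}

\begin{proof}
By Eq.~\eqref{eq:weyl}, $\Lambda_k$ preserves the trace. The range of $\hat F_\beta$ consists of displaced states with fewer than $k$ photons, so $\Lambda_k(\rho)\in\Sk$.

Let $\mu(\gamma)=|\chi_F(\gamma)|^2/\pi$. This is a probability density by Eq.~\eqref{eq:weyl}, and it is rotation invariant because $\hat F$ is diagonal. Fix $\xi\in\mathbb C$ and put $\hat Y=\hat F\hat D(\xi)\hat F\hat D(\xi)^\dag$. The Weyl relations give $\hat F_\beta\hat D(\xi)\hat F_\beta=\hat D(\beta)\hat Y\hat D(\beta)^\dag\hat D(\xi)$. By Eq.~\eqref{eq:weyl}, $\Lambda_k$ therefore multiplies $\Tr[\rho\hat D(\xi)]$ by
\begin{equation}\label{eq:multiplier}
\Tr\hat Y=\int\mu(\gamma)\cos\big(2\Im(\xi\gamma^*)\big)\,d^2\gamma.
\end{equation}
A random displacement with density $\mu$ has the same effect for every $\xi$, so the two channels coincide.

Since $[\hat a,\hat D(\gamma)]=\gamma\hat D(\gamma)$ and $[\hat a^\dag,\hat D(\gamma)]=\gamma^*\hat D(\gamma)$, the operator $\hat R=[\hat a^\dag,[\hat a,\hat F]]$ has $\chi_R=|\gamma|^2\chi_F$. Thus $\E|\gamma|^4=\Tr\hat R^2$. Before normalisation, $\hat F$ has entries $f_m=\max(k-m,0)^2$, and $\hat R$ is diagonal with entries
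\[
m(f_m-f_{m-1})-(m+1)(f_{m+1}-f_m).
\]
These equal $2k-4m-1$ for $m<k$, $-k$ for $m=k$, and $0$ for $m>k$. Their squares sum to at most $5k^3$, while $\sum_mf_m^2\ge k^5/5$.
\end{proof}

\subsection{Husimi functions under symmetric displacements}

\begin{lem}\label{lem:local}
Let $f$ be entire, let $B=\max_{|z|\le8}|f(z)|$ and let $\kappa>0$. Then
\begin{equation}
\int_{|z|<1}\left(\sqrt{|f|^2+\kappa|f'|^2}-|f|\right)^2d^2z\le CB^2\kappa^2\left[1+\log(1+1/\kappa)\right].
\end{equation}
\end{lem}

\begin{proof}
Let $B_1=\max_{|z|\le1}|f'|$, attained at $z_1$. Cauchy's estimate gives $B_1\le B$, and we may assume $B_1>0$. The integrand is at most
\[
\frac{\kappa^2|f'|^4}{|f|^2+\kappa|f'|^2}\le\kappa^2B_1^2\,\frac{|f'|^2}{|f|^2+\kappa B_1^2}.
\]
For $|\omega|\le B$, let $n(\omega)$ be the number of solutions of $f(z)=\omega$ in the unit disc. By Cauchy's estimate for $f-\omega$, there is a point $z_2$ with $|z_2-z_1|=1$ and $|f(z_2)-\omega|\ge B_1$. The unit disc lies within distance $3$ of $z_2$, and $|f-\omega|\le2B$ within distance $6$ of $z_2$. Jensen's formula therefore gives $n(\omega)\le\log_2(2B/B_1)$.

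Now change variables to $\omega=f(z)$, with Jacobian $|f'|^2$. With $x=B_1/B\in(0,1]$, the integral is at most
\[
\kappa^2B_1^2\int_{|\omega|\le B}\frac{n(\omega)\,d^2\omega}{|\omega|^2+\kappa B_1^2}
\le\pi\kappa^2B^2x^2\log_2\!\Big(\frac2x\Big)\log\Big(1+\frac1{\kappa x^2}\Big).
\]
The last logarithm is at most $\log(1+1/\kappa)+2\log(1/x)$. Both $x^2\log_2(2/x)$ and $x^2\log_2(2/x)\log(1/x)$ are bounded on $(0,1]$.
\end{proof}

\begin{lem}\label{lem:hell}
Let $Q$ be the Husimi function of any state, let $\gamma\in\mathbb C$, and put $Q^\gamma(\alpha)=\frac12[Q(\alpha+\gamma)+Q(\alpha-\gamma)]$. Then
\begin{equation}
\Af(Q,Q^\gamma)\ge e^{-|\gamma|^2/2},\qquad H^2(Q,Q^\gamma)\le C\,\Phi(|\gamma|^4).
\end{equation}
\end{lem}

\begin{proof}
By joint concavity we may take a pure state $\ket\psi$. By Eq.~\eqref{eq:weyl},
\[
\Af\big(Q,Q(\cdot\pm\gamma)\big)\ge\left|\int\frac{d^2\alpha}\pi\braket{\psi|\hat D(\alpha)|0}\braket{\pm\gamma|\hat D(\alpha)^\dag|\psi}\right|=e^{-|\gamma|^2/2}.
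\]
Concavity then gives the first claim.

For the second claim we may assume $0<|\gamma|\le1$, since $H^2\le2$. The stellar function $F^\star(\alpha)=e^{|\alpha|^2/2}\braket{\psi|\alpha}$ is entire. Fix $\alpha_0\in\mathbb C$ and put
\[
f(z)=F^\star(\alpha_0+z)\,e^{-\alpha_0^*z-|\alpha_0|^2/2},\qquad v(z)=e^{-|z|^2/2}f(z),
\]
so that $\pi Q(\alpha_0+z)=|v(z)|^2$. Let $B(\alpha_0)=\max_{|z|\le8}|f|$. The sub-mean value inequality gives $B(\alpha_0)^2\le e^{81}\int_{|z|\le9}Q(\alpha_0+z)\,d^2z$, and therefore
\begin{equation}\label{eq:Bint}
\int B(\alpha_0)^2\,d^2\alpha_0\le C.
\end{equation}

By Cauchy's estimates, the second derivatives of $v$ are $O(B)$ on $|z|\le2$. For $|z|\le1$ we thus have
\[
v(z\pm\gamma)=v(z)\pm v_\gamma(z)+O(B|\gamma|^2),\qquad
v_\gamma=e^{-|z|^2/2}\left[\gamma f'-\Re(z^*\gamma)f\right].
\]
With $v_\pm=v(z\pm\gamma)$, the number $\sqrt{\pi Q^\gamma(\alpha_0+z)}$ is the Euclidean norm of the vector $\frac12(v_++v_-,\,v_+-v_-)$. It therefore differs from $\sqrt{|v|^2+|v_\gamma|^2}$ by $O(B|\gamma|^2)$. Put $\kappa=2|\gamma|^2$. Then $|v_\gamma|^2\le\kappa e^{-|z|^2}(|f'|^2+|f|^2)$, so
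\[
0\le\sqrt{|v|^2+|v_\gamma|^2}-|v|\le\sqrt{|f|^2+\kappa|f'|^2}-|f|+\kappa B/2.
\]
Lemma~\ref{lem:local} now gives
\[
\int_{|z|<1}\left(\sqrt{Q^\gamma}-\sqrt Q\right)^2(\alpha_0+z)\,d^2z\le C\,B(\alpha_0)^2\,\Phi(|\gamma|^4).
\]
Integrating over $\alpha_0$ turns the left side into $\pi H^2(Q,Q^\gamma)$, and Eq.~\eqref{eq:Bint} concludes the proof.
\end{proof}

\subsection{Conclusion}

\noindent Fix a setting of unbalancing at most $s$, and let $Q$ be the Husimi function of $\hat S^\dag\rho\hat S$. We have $\hat S^\dag\hat D(\gamma)\hat S=\hat D(\gamma')$, where $\gamma'$ is real-linear in $\gamma$ and $|\gamma'|^2\le s|\gamma|^2$. By Lemma~\ref{lem:channel}, $\gamma'$ is symmetric, with $\E|\gamma'|^2\le5/K$ and $\E|\gamma'|^4\le25/K^2$. Hence $P_\rho=Q$ and $P_\sigma=\E\,Q^{\gamma'}$.

The function $\Phi$ is increasing and concave, since $\Phi''(x)=-1/[x(ex+1)^2]$ and $\Phi\ge0$. Joint concavity, Lemma~\ref{lem:hell} and Jensen's inequality give
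\[
\Af(P_\rho,P_\sigma)\ge e^{-\E|\gamma'|^2/2},\qquad H^2(P_\rho,P_\sigma)\le C\,\Phi(\E|\gamma'|^4).
\]
This proves Eq.~\eqref{eq:aff}.\qed

\section{Proof of Theorem~\ref{th:grid}}\label{app:grid}

\subsection{Outcomes modulo the lattice}

\noindent We use the modular variables of Zak~\cite{zak}. For $\lambda\in\mathbb Z^2$, let $\beta_\lambda=i\sqrt\pi(\lambda_1+i\lambda_2)$ and
\[
\hat T_\lambda=\varepsilon(\lambda)\hat D(\beta_\lambda)=\varepsilon(\lambda)e^{2\pi i\lambda\cdot\hat z}.
\]
Since $\varepsilon(\lambda)=(-1)^{\lambda_1+\lambda_2+\lambda_1\lambda_2}$, the Weyl relations give $\hat T_\lambda\hat T_{\lambda'}=\hat T_{\lambda+\lambda'}$. By the spectral theorem, each state $\rho$ defines a random point $X$ of the torus with $\Tr[\rho\hat T_\lambda]=\E e^{2\pi i\lambda\cdot X}$. In particular, $w(\rho)=\E h(X)$.

The matrices $A=M^{\pm j}$ are symmetric and preserve $\varepsilon$, so $\hat S\hat T_\lambda\hat S^\dag=\hat T_{A\lambda}$. Put $X'=AX$, where $A$ is the random choice made in the protocol. Let $Z$ be the outcome modulo $\mathbb Z^2$. Equation~\eqref{eq:FT} gives
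\begin{equation}\label{eq:ZX}
\E e^{2\pi i\lambda\cdot Z}=\varepsilon(\lambda)\,e^{-\pi|\lambda|^2/2}\,\E e^{2\pi i\lambda\cdot X'}.
\end{equation}
Thus $Z$ has density $q(z)=\E\,\theta(z-X')$. We set $w'=\E h(X')$.

We need two elementary estimates. The inequality $|\sin(\pi\lambda\cdot x)|\le|\lambda_1\sin\pi x_1|+|\lambda_2\sin\pi x_2|$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cos}
1-\cos(2\pi\lambda\cdot x)\le|\lambda|^2h(x).
\end{equation}
Summing the rapidly convergent series gives
\begin{equation}\label{eq:sums}
\sum_{\lambda\notin2\mathbb Z^2}|\lambda|^2e^{-\pi|\lambda|^2/2}<1.2,\qquad
\sum_{\lambda\in2\mathbb Z^2}|\lambda|^2e^{-\pi|\lambda|^2/2}<0.031.
\end{equation}
By Poisson summation, $\sum_\lambda e^{-\pi|\lambda|^2/2}=2\sum_\lambda e^{-2\pi|\lambda|^2}$, which says that $\theta(0)=0$. This is the classical zero of the Zak transform of a Gaussian~\cite{bgz}. Subtracting $\theta(0)$ from $\theta(z)$ and using Eqs.~\eqref{eq:cos} and~\eqref{eq:sums}, we find $\theta\le1.2\,h$. Since $h(z-x)\le2h(z)+2h(x)$, it follows that
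\begin{equation}\label{eq:q}
q(z)\le2.4\,[h(z)+w'].
\end{equation}

\subsection{A threshold for every rank}

\begin{lem}\label{lem:unc}
Let $0<t\le k$ and $|\Im(\beta^*\beta')|\ge9t/4$. Then every $\sigma\in\Sk$ satisfies
\begin{equation}
2-\big|\Tr[\sigma\hat D(\beta)]\big|-\big|\Tr[\sigma\hat D(\beta')]\big|\ge\frac t{5k}.
\end{equation}
\end{lem}

\begin{proof}
The left side is concave and continuous in $\sigma$, so it suffices to treat a pure state $\hat G\ket C$. Up to phases, conjugation by $\hat G$ applies an area-preserving linear map to $\beta$ and $\beta'$. One of the two images, say $\xi$, therefore has $|\xi|^2\ge9t/4$. It remains to bound $o=|\braket{C'|C}|$, where $\ket{C'}=\hat D(\xi)\ket C$.

Let $\hat x=(\xi^*\hat a+\xi\hat a^\dag)/(2|\xi|)$, with mean $\bar x$ and variance $V$ in $\ket C$. Then $V\le\braket{C|\hat a^\dag\hat a|C}+1/2\le k$. In $\ket{C'}$ the mean is $\bar x+|\xi|$ and the variance is $V$. We have
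\[
|\xi|\braket{C'|C}=\braket{C'|(\hat x-\bar x)|C}-\braket{C'|(\hat x-\bar x-|\xi|)|C}.
\]
The vector $(\hat x-\bar x)\ket C$ has norm $\sqrt V$ and is orthogonal to $\ket C$. The same holds for $(\hat x-\bar x-|\xi|)\ket{C'}$ and $\ket{C'}$. Hence $|\xi|\,o\le2\sqrt{V(1-o^2)}$, which gives $o\le[1+9t/(16k)]^{-1/2}$. Finally, $1-(1+9y/16)^{-1/2}\ge y/5$ on $[0,1]$, because the left side is concave and equality holds at both ends.
\end{proof}

\noindent Let $e_1,e_2$ be the standard basis, and take $\lambda=M^je_1$ and $\lambda'=M^{-j}e_2$. The leading eigenvector of $M$ is $(\varphi,1)$, so
\[
|\Im(\beta_\lambda^*\beta_{\lambda'})|=\pi|\det(\lambda,\lambda')|=\pi(M^{2j})_{11}\ge\frac{\pi\varphi^2}{1+\varphi^2}\,t\ge\frac{9t}4.
\]
Dropping two nonnegative terms from $w'$ gives $2w'\ge2-\Re\Tr[\rho\hat T_\lambda]-\Re\Tr[\rho\hat T_{\lambda'}]$. In the other direction, Eq.~\eqref{eq:cos} gives $h(Ax)\le\Tr(A^2)h(x)\le2t\,h(x)$. With Lemma~\ref{lem:unc}, we obtain
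\begin{equation}\label{eq:gap}
\rho\in\Sk\ \Longrightarrow\ w'\ge\nu,\qquad\qquad w(\rho)\le\frac1{200k}\ \Longrightarrow\ w'\le\frac\nu{10}.
\end{equation}

\subsection{Moments of the witness}

\noindent Let $g(\lambda)$ be the Fourier coefficients of $u$, and let $g_0=g(0)=\int u$. Expanding $u$ as a geometric series in $(\cos2\pi z_1+\cos2\pi z_2)/(2+\nu)$ shows that $g\ge0$. The identity $(\nu+h)u=1$ gives, for $\lambda\ne0$,
\[
(2+\nu)\,g(\lambda)=\frac12\sum_{|\lambda'-\lambda|=1}g(\lambda').
\]
So $g(\lambda)$ is $2/(2+\nu)<1$ times the mean of its four neighbours. As $g$ tends to zero at infinity, its maximum over $\lambda\ne0$ is attained at a neighbour of the origin. By symmetry, all four such neighbours have the value $g_1$. Using also $\nu\le1/10$ and $h(z)\le2\pi^2|z|^2$, we obtain
\begin{equation}\label{eq:g}
0\le g(\lambda)\le g_1\ \ (\lambda\ne0),\qquad g_1\ge\frac{g_0}{2(2+\nu)}\ge\frac{g_0}5,\qquad
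g_0\ge\int_{|z|\le1/2}\frac{dz}{\nu+2\pi^2|z|^2}\ge\frac1{2\pi}\log\frac1\nu.
\end{equation}

By Eq.~\eqref{eq:ZX},
\[
\E u(Z)-m_0=-\sum_{\lambda\ne0}\varepsilon(\lambda)\,g(\lambda)\,e^{-\pi|\lambda|^2/2}\,\E\big[1-\cos(2\pi\lambda\cdot X')\big].
\]
The terms with $\lambda\notin2\mathbb Z^2$ are nonnegative. Among them, the four with $|\lambda|=1$ sum to $2e^{-\pi/2}g_1w'\ge0.415\,g_1w'$. The terms with $\lambda\in2\mathbb Z^2$ are nonpositive and sum to at least $-0.031\,g_1w'$, by Eqs.~\eqref{eq:cos}, \eqref{eq:sums} and~\eqref{eq:g}. The same equations bound the nonnegative terms from above, so
\begin{equation}\label{eq:mean}
0.38\,g_1w'\le\E u(Z)-m_0\le1.2\,g_1w'.
\end{equation}
By Eq.~\eqref{eq:q},
\begin{equation}\label{eq:second}
\E u(Z)^2\le2.4\int\frac{h+w'}{(h+\nu)^2}\le2.4\,g_0\max(1,w'/\nu).
\end{equation}

\subsection{Error probabilities}

\noindent In this subsection, let $\tau=\nu/200$, so that $0\le\tau u\le1$.

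Suppose first that the state is in $\Sk$, so $w'\ge\nu$. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\E e^{-\tau u(Z)}\le\exp\left[-\tau m_0-\frac{w'}\nu\left(0.38\,\tau g_1\nu-1.2\,\tau^2g_0\right)\right].
\]
The inner bracket is positive by Eq.~\eqref{eq:g}, so we may replace $w'$ by $\nu$. By Markov's inequality, the acceptance probability is at most $\exp[-N(0.13\,\tau g_1\nu-1.2\,\tau^2g_0)]$.

Suppose next that $w'\le\nu/10$. Using $e^x\le1+x+x^2$ on $[0,1]$,
\[
\E e^{\tau u(Z)}\le\exp\left[\tau m_0+0.12\,\tau g_1\nu+2.4\,\tau^2g_0\right].
\]
The rejection probability is then at most $\exp[-N(0.13\,\tau g_1\nu-2.4\,\tau^2g_0)]$.

By Eq.~\eqref{eq:g}, both exponents per sample are at least $7\times10^{-5}\nu^2g_0\ge10^{-5}\nu^2\log(1/\nu)$. This proves the sample bound.

\subsection{States of rank \textit{O}(\textit{k})}

\noindent The joint spectrum of $\hat T_{e_1}$ and $\hat T_{e_2}$ is nonempty. It is invariant under all translations of the torus, because conjugation by displacements implements them. It therefore contains $X=0$, and so $\inf_\rho w(\rho)=0$.

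By rotation invariance, the multiplier~\eqref{eq:multiplier} of $\Lambda_{k'}$ lies between $1-|\xi|^2\E|\gamma|^2$ and $1$. Lemma~\ref{lem:channel} then gives $w(\Lambda_{k'}(\rho))\le w(\rho)+10\pi/k'$. For $k'=6400k$ and $w(\rho)$ small enough, this is less than $1/(200k)$. Since $w$ is affine and continuous, some pure state of rank less than $k'$ satisfies the same inequality.\qed

\section{Proof of Theorem~\ref{th:eff}}\label{app:eff}

\noindent Let $v=(1-\eta)/\eta$. The detector noise multiplies Eq.~\eqref{eq:FT} by $e^{-v|\beta|^2}$. Hence
\[
2+e^{\pi(v+1/2)}(\cos2\pi z_1+\cos2\pi z_2)
\]
is an unbiased estimator of $w$, with range $4e^{\pi(v+1/2)}$. By Lemma~\ref{lem:unc} with $t=1$, we have $w\ge1/(5k)$ on $\Sk$. Accept when the sample mean is at most $1/(10k)$. By Hoeffding's inequality~\cite{hoeffding}, any $N\ge900\,e^{\pi(2v+1)}k^2\log(1/\delta)$ certifies rank $k$ for all states with $w\le1/(200k)$.

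For the lower bound, take any $\rho$ and $\sigma=\Lambda_k(\rho)$. Let $\mathcal N(\alpha)=e^{-|\alpha|^2/v}/(\pi v)$. With the notation of Appendix~\ref{app:lower}, the two outcome densities are $Q_\rho*\mathcal N$ and $Q_\rho*\E\,\mathcal N^\gamma$. A Gaussian integral gives
\[
H^2(\mathcal N,\mathcal N^\gamma)\le\int\frac{(\mathcal N^\gamma-\mathcal N)^2}{\mathcal N}=\cosh\frac{2|\gamma|^2}v-1.
\]
Since $H^2\le2$ and $\min(2,\cosh x-1)\le x^2$, we get $H^2(\mathcal N,\mathcal N^\gamma)\le4|\gamma|^4/v^2$. Convolution does not decrease the affinity. By Lemma~\ref{lem:channel} and Theorem~\ref{th:lower}, the outcome densities thus have affinity at least
\[
\max\left\{1-\frac{50}{v^2k^2},\;e^{-5/(2k)}\right\}.
\]
Equation~\eqref{eq:twopoint} concludes the proof.\qed

\section{Proof of Theorem~\ref{th:fock}}\label{app:fock}

\subsection{Exponential moments}

\noindent The law of $y=|\alpha|^2$ depends only on the diagonal of the state, and for $\ket m$ it has density $y^me^{-y}/m!$. For $|x|\le1/2$, the mean of $(ye^{-by})^x$ in the state $\ket m$ is therefore
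\begin{equation}
E_x(m)=\frac{\Gamma(m+1+x)}{m!\,(1+xb)^{m+1+x}},\qquad\text{with}\quad\frac{E_x(m+1)}{E_x(m)}=\frac{1+x/(m+1)}{1+xb}.
\end{equation}
Note that $0<\tau\le1/2$. Since $1/(n+1)<b<1/n$, the sequence $E_\tau(m)$ increases up to $m=n$ and then decreases. Moreover,
\[
1-\frac{E_\tau(n+1)}{E_\tau(n)}=\frac\tau{(n+1)(2n+1+2\tau)},\qquad
1-\frac{E_\tau(n-1)}{E_\tau(n)}=\frac\tau{(2n+1)(n+\tau)},
\]
and both are at least $\tau/[2(n+1)^2]$. If $\braket{n|\sigma|n}\le1-\Delta$, the mean of $(ye^{-by})^\tau$ in $\sigma$ is thus at most $\bar E$. By Markov's inequality, $\sigma$ is accepted with probability at most $\delta$.

Apply Markov's inequality now to the inverse of the product in Eq.~\eqref{eq:focktest}. A state $\rho$ is rejected with probability at most
\begin{equation}\label{eq:reject}
\frac1\delta\left[\bar E\sum_m\rho_{mm}E_{-\tau}(m)\right]^N.
\end{equation}
The product formula for the Gamma function gives
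\[
\log\frac{\Gamma(n+1+\tau)\Gamma(n+1-\tau)}{n!^2}=-\sum_{l\ge n+1}\log\left(1-\frac{\tau^2}{l^2}\right)\le\sum_{l\ge n+1}\frac{\tau^2}{l^2-1/4}=\tau^2b.
\]
Put $x=\tau b$, so that $n+1\pm\tau=(1\pm x)/b+1/2$. Since $\sum_\pm(1\pm x)\log(1\pm x)\ge x^2$,
\[
\sum_\pm(n+1\pm\tau)\log(1\pm x)\ge\tau^2b+\frac12\log(1-x^2).
\]
The terms $\tau^2b$ cancel, leaving
\[
\log\big[E_\tau(n)E_{-\tau}(n)\big]\le-\frac12\log(1-x^2)\le\frac{\tau^2}{2n(n+1)}=\frac{\tau\Delta}{4(n+1)^2}.
\]
Therefore
\begin{equation}\label{eq:rate}
\log\big[\bar E\,E_{-\tau}(n)\big]\le-\frac{\tau\Delta}{4(n+1)^2}=-\frac{n\Delta^2}{8(n+1)^3}.
\end{equation}
Together with Eq.~\eqref{eq:reject}, this proves Eq.~\eqref{eq:fockN}.

\subsection{Photon loss}

\noindent If $d$ photons are lost, then $E_{-\tau}(n-d)/E_{-\tau}(n)=\prod_{i=0}^{d-1}(1+x_i)$, where
\[
x_i=\frac{\tau(2i+1)}{(2n+1)(n-i-\tau)}\le\frac{2\tau(2i+1)}{(2n+1)(2n-2i-1)}\le1.
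\]
For $0\le i<n$ we have $(2n-2i-1)(2i+1)\ge2n-1$. Hence
\[
x_i\le\frac{2\tau(2i+1)^2}{4n^2-1}\le\frac{8\tau(2i+1)^2}{3(n+1)^2}.
\]
The product is at most $1+\sum_{i<d}2^ix_i$, and $\Pr[d>i]\le(np)^{i+1}/(i+1)!$. For $np\le\Delta/30$, the mean of the product therefore exceeds $1$ by at most
\[
\frac{8\tau}{3(n+1)^2}\sum_{i\ge0}\frac{2^i(2i+1)^2(np)^{i+1}}{(i+1)!}\le\frac{8\tau}{3(n+1)^2}\cdot\frac{4np}3\le\frac{\tau\Delta}{8(n+1)^2}.
\]
This removes at most half of the exponent in Eq.~\eqref{eq:rate}.

\subsection{A uniform threshold}

\noindent Let $\hat n=\hat a^\dag\hat a$. Theorem~1 of~\cite{source} states that $\sup_{\sigma\in\mathcal S_n}\braket{n|\sigma|n}=\sup_{\hat G}\sum_{m<n}|\braket{m|\hat G|n}|^2$, where $\hat G$ ranges over Gaussian unitaries. Let $Y$ be the integer-valued outcome of $\hat Y=\hat G^\dag\hat n\hat G-n$ in the state $\ket n$. We must show that $\Pr[Y\ge0]\ge1/260$, and we use a standard fourth-moment argument.

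Since $\hat G^\dag\hat a\hat G$ is a Bogoliubov transformation plus a displacement, we have $\hat Y=\hat n-n+\hat B$ with
\[
\hat B=c_0(2\hat n+1)+c_1+(c_2\hat a+c_3\hat a^2+\mathrm{h.c.}),\qquad c_0,c_1\ge0.
\]
Thus $\E Y\ge0$, and
\[
\|\hat B\ket m\|^2=[c_0(2m+1)+c_1]^2+|c_2|^2(2m+1)+2|c_3|^2(m^2+m+1).
\]
Put $V=\E Y^2=\|\hat B\ket n\|^2$. If $V\le1/2$, then $\Pr[Y\ne0]\le1/2$ and we are done. Suppose $V>1/2$. For $n\ge1$ and $m\le n+2$, the last display gives $\|\hat B\ket m\|\le\frac73\sqrt V$. The vector $\hat Y\ket n$ is supported on the at most five levels $|m-n|\le2$, so
\[
\|\hat Y^2\ket n\|\le2\sqrt V+\tfrac73\sqrt5\,V\le\sqrt{65}\,V.
\]
H\"older's inequality gives $(\E|Y|)^2\ge V^3/\E Y^4\ge V/65$. As $\E Y\ge0$, we have $\E\max(Y,0)\ge\E|Y|/2$. The Cauchy--Schwarz inequality then gives $\Pr[Y>0]\ge(\E|Y|)^2/(4V)\ge1/260$.\qed

\section{Proof of Corollary~\ref{co:wigner}}\label{app:wigner}

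\noindent The mean of the Wigner function of $\sigma$ over the circle $4|\alpha|^2=x$ is $\frac2\pi\sum_m\sigma_{mm}d_m(x)$. Here $d_m(x)=(-1)^me^{-x/2}L_m(x)\in[-1,1]$, with $L_m$ the Laguerre polynomial~\cite{cahill}. If the Wigner function is nonnegative, it follows that $\sigma_{nn}[1-d_n(x)]\le1$.

For odd $n$, the choice $x=0$ gives $\sigma_{nn}\le1/2$, as noted in~\cite{source}. For even $n\ge2$, take $x=2/n$. Then $L_n(x)=\sum_l(-1)^lt_l$ with $t_l=\binom nlx^l/l!$. These terms are nonincreasing for $l\ge1$, and $t_4\le t_3/8$. Hence
\[
L_n(2/n)\le1-t_1+t_2-\frac78t_3=-\frac1n-\frac7{36}\Big(1-\frac1n\Big)\Big(1-\frac2n\Big)\le-\frac7{36}.
\]
So $d_n(2/n)\le-\frac7{36}e^{-1/2}<-\frac19$, and $\sigma_{nn}\le9/10$. Theorem~\ref{th:fock} now applies.\qed

\begin{thebibliography}{99}
\bibitem{stellar} U. Chabaud, D. Markham and F. Grosshans, Phys. Rev. Lett. \textbf{124}, 063605 (2020).
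\bibitem{lachman} L. Lachman, I. Straka, J. Hlou\v sek, M. Je\v zek and R. Filip, Phys. Rev. Lett. \textbf{123}, 043601 (2019).
\bibitem{source} U. Chabaud, G. Roeland, M. Walschaers, F. Grosshans, V. Parigi, D. Markham and N. Treps, \emph{Certification of non-Gaussian states with operational measurements}, arXiv:2011.04320; PRX Quantum \textbf{2}, 020333 (2021). Quoted numbers are those of the arXiv version.
\bibitem{trust} U. Chabaud, T. Douce, F. Grosshans, E. Kashefi and D. Markham, \emph{Building trust for continuous variable quantum states}, arXiv:1905.12700.
\bibitem{bs} U. Chabaud, F. Grosshans, E. Kashefi and D. Markham, \emph{Efficient verification of Boson Sampling}, arXiv:2006.03520.
\bibitem{fiurasek} J. Fiur\'a\v sek, Opt. Express \textbf{30}, 30630 (2022).
\bibitem{marek} P. Marek, \emph{Ground state nature and nonlinear squeezing of Gottesman-Kitaev-Preskill states}, arXiv:2405.12406.
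\bibitem{gkp} D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{provaznik} J. Provazn\'ik, \v S. Br\"auer, V. Kala, J. Fiur\'a\v sek and P. Marek, \emph{Witnesses of non-Gaussian features as lower bounds of stellar rank}, arXiv:2603.03185.
\bibitem{upreti} V. Upreti and U. Chabaud, \emph{An efficient quantum state verification framework and its application to bosonic systems}, arXiv:2411.04688.
\bibitem{opa} M. Badbaria, F. Hanamura, M. Garnier, U. Chabaud and R. Nehra, \emph{Rigorous characterization of continuous-variable quantum states via optical parametric amplifiers}, arXiv:2607.17023.
\bibitem{hahn} O. Hahn, A. Maltesson, V. Upreti, M. Ellerbroek, A. Ferraro, S. Rahimi-Keshari, U. Chabaud and G. Ferrini, \emph{Witnessing and quantifying stellar rank with the Wigner function}, arXiv:2610.40827.
\bibitem{cahill} K. E. Cahill and R. J. Glauber, Phys. Rev. \textbf{177}, 1857 and 1882 (1969).
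\bibitem{tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation} (Springer, 2009), Ch.~2.
\bibitem{sensor} K. Duivenvoorden, B. M. Terhal and D. Weigand, Phys. Rev. A \textbf{95}, 012305 (2017).
\bibitem{paur} M. Pa\'ur \emph{et al.}, \emph{Tempering Rayleigh's curse with PSF shaping}, Optica \textbf{5}, 1177 (2018).
\bibitem{gorecki} W. G\'orecki, A. Riccardi and L. Maccone, \emph{Quantum metrology of noisy spreading channels}, arXiv:2208.09386.
\bibitem{aolita} L. Aolita, C. Gogolin, M. Kliesch and J. Eisert, Nat. Commun. \textbf{6}, 8498 (2015).
\bibitem{negativity} U. Chabaud, P.-E. Emeriau and F. Grosshans, Quantum \textbf{5}, 471 (2021).
\bibitem{pattern} G. M. D'Ariano, U. Leonhardt and H. Paul, Phys. Rev. A \textbf{52}, R1801 (1995).
\bibitem{werner} R. Werner, J. Math. Phys. \textbf{25}, 1404 (1984).
\bibitem{zak} J. Zak, Phys. Rev. Lett. \textbf{19}, 1385 (1967).
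\bibitem{bgz} H. Bacry, A. Grossmann and J. Zak, Phys. Rev. B \textbf{12}, 1118 (1975).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\end{thebibliography}

\end{document}
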